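\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\title{Measurable Regular Subgraphs of Non-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Petersen's $2$-factor theorem holds Baire measurably for $d$-regular Borel graphs of every even degree $d\neq4$, and fails for $d=4$. This answers a question of Bowen, Conley and Weilacher. More generally, we determine all $d,k,\lambda$ for which every $\lambda$-edge-connected $d$-regular Borel graph has a Baire measurable $k$-factor. For instance, bridgeless cubic Borel graphs have Baire measurable perfect matchings. The same results hold for hyperfinite graphs with respect to any Borel probability measure.
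\end{abstract}

\maketitle

\section{Introduction}

A \textbf{$k$-factor} of a graph is a set of edges meeting every vertex exactly $k$ times. Petersen \cite{Pet} proved that finite regular graphs of positive even degree have $2$-factors, and that finite bridgeless cubic graphs have $1$-factors, that is, perfect matchings. Bollob\'as, Saito and Wormald \cite{BSW} determined the values of $k$ for which a given degree and edge-connectivity force a $k$-factor.

This paper concerns the same problem for \textbf{Borel graphs}, whose vertices form a standard Borel space and whose edge relation is Borel. We say that such a graph $G$ \textbf{almost admits} a Borel $k$-factor if both of the following hold.
\begin{itemize}
\item For every compatible Polish topology on the vertices, $G$ has a Borel $k$-factor on some comeager $G$-invariant Borel set.
\item For every Borel probability measure $\mu$ on the vertices for which $G$ is $\mu$-hyperfinite, $G$ has a Borel $k$-factor on some $\mu$-conull $G$-invariant Borel set.
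\end{itemize}

The bipartite case is understood. Bowen, Conley and Weilacher \cite[Theorem 1.1]{BCW} proved that a $d$-regular bipartite Borel graph almost admits a Borel $k$-factor whenever $k\le d$ and $k$ is even or $d$ is odd. Their work builds on that of Conley and Miller \cite{CM} for acyclic graphs and of Bowen, Kun and Sabok \cite{BKS} for measure preserving graphs. The parity condition is necessary by examples of Conley and Kechris \cite{CK}, and hyperfiniteness is necessary by examples of Kun \cite{Kun}.

Less is known when odd cycles are allowed. Cs\'oka and Lippner \cite{CL} and Kastner and Lyons \cite{KL} found measurable and Baire measurable perfect matchings, respectively, under expansion hypotheses. In \cite[Corollary 1.2]{BCW}, a Borel balanced orientation is used to obtain a $2$-factor if $d\equiv2\pmod4$ and a $4$-factor if $4\mid d$. Such orientations exist generically in one-ended graphs \cite{BPZ}, but not in general. Question 1 of \cite{BCW} asks whether every Borel graph that is regular of even degree almost admits a Borel $2$-factor.

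Our main result removes bipartiteness from the theorem of \cite{BCW}. Write $\delta(S)$ for the set of edges leaving a set $S$ of vertices, and call $S$ \textbf{odd} if it is finite and of odd size.

\begin{theorem}\label{th:main}
Let $0<k<d$ and let $G$ be a $d$-regular Borel graph. Then $G$ almost admits a Borel $k$-factor in each of the following cases.
\begin{enumerate}
\item[(a)] Both $d$ and $k$ are even, and $d\ne4$.
\item[(b)] $d=4$, $k=2$, and no one-ended component of $G$ is an increasing union of finite sets $S$ with $|\delta(S)|=2$.
\item[(c)] $d$ is odd and $|\delta(S)|\ge d/k'$ for every odd set $S$, where $k'$ is whichever of $k$ and $d-k$ is odd.
\end{enumerate}
\end{theorem}

In a bipartite $d$-regular graph every odd set has $|\delta(S)|\geq d$, so the hypothesis in (c) is automatic there. The case $d=3$, $k=1$ is Petersen's theorem on bridgeless cubic graphs. Part (a) answers the question of \cite{BCW} positively for $d\neq4$. For $d=4$ the answer is negative.

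\begin{theorem}\label{th:example}
There is a $4$-regular, hyperfinite, probability measure preserving Borel graph on a Polish space, with one-ended components, that has no Borel $2$-factor on any invariant Borel set which is comeager or conull.
\end{theorem}

Together these give a complete classification. Call $G$ \textbf{$\lambda$-edge-connected} if $|\delta(S)|\ge\lambda$ for every finite $S$ that is not a union of components. Let $\lambda^*$ be the least odd integer that is at least $\lambda$.

\begin{cor}\label{cor:class}
Let $0<k<d$ and $1\le\lambda\le d$. Every $\lambda$-edge-connected $d$-regular Borel graph almost admits a Borel $k$-factor if and only if
\begin{itemize}
\item $d$ and $k$ are even, and $d\neq4$ or $\lambda\ge3$; or
\item $d$ is odd and $k'\lambda^*\ge d$.
\end{itemize}
The answer is the same if category or measure is considered alone.
\end{cor}

\begin{proof}
If $d$ is odd then $|\delta(S)|$ is odd for odd $S$, so sufficiency follows from Theorem \ref{th:main}. If $d$ is even and $k$ is odd, $K_{d+1}$ has no $k$-factor. If $d$ is odd and $k'\lambda^*<d$, there are finite counterexamples \cite{BSW}. The graph of Theorem \ref{th:example} is $2$-edge-connected and covers the remaining case.
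\end{proof}

So the answer differs from the one for finite graphs only when $d=4$, $k=2$ and $\lambda\le2$.

Behind Theorem \ref{th:main} is a rounding theorem that does not need regularity. Here $k$ may be a function of the vertex. We write $f(F)$ and $k(S)$ for sums over $F$ and $S$.

\begin{theorem}\label{th:round}
Let $G=(V,E)$ be a Borel graph of bounded degree, let $k\colon V\to\omega$ be Borel, and let $m$ be odd. Suppose that $f\colon E\to\{0,\frac1m,\dots,1\}$ is Borel, that $f(\delta(v))=k(v)$ for all $v$, and that
\begin{equation}\label{eq:blossom}
\sum_{e\in F}(1-f(e))+\sum_{e\in\delta(S)\setminus F}f(e)\ge1
\end{equation}
whenever $S$ is finite, $F\subseteq\delta(S)$, and $k(S)+|F|$ is odd. Then $G$ almost admits a Borel $k$-factor.
\end{theorem}

The inequalities \eqref{eq:blossom} are the usual blossom inequalities. Every $k$-factor satisfies them, so the existence of such an $f$ on a comeager or conull invariant set is also necessary.

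For bipartite graphs and $k=1$, Theorem \ref{th:round} is \cite[Lemma 2.3]{BCW}. We use that lemma, and the theorem of \cite{BCW} quoted above, as black boxes. Their proof shifts weight around cycles, which can violate \eqref{eq:blossom} in a general graph. We instead decompose along tight odd sets, as in finite matching theory \cite{Lov}. If the decomposition terminates, odd cycles can be used to absorb errors. For category we then follow the sparse extension method of Marks and Unger \cite{MU} and Kastner and Lyons \cite{KL}. For measure we study an extreme point of the set of fractional solutions, an idea taken from \cite{BKS}. If the decomposition does not terminate, we reduce to lines and to cubic graphs built from nested triangles, and treat these directly.

\section{The proof of Theorem \ref{th:main}}

Subsections \ref{sec:ends}--\ref{sec:nested} deal with perfect matchings. Subsection \ref{sec:k} deduces Theorem \ref{th:round} and part (c), and Subsection \ref{sec:2} proves (a) and (b). We first fix some conventions.

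Auxiliary graphs are locally finite and may have parallel edges and \emph{half-edges}. A half-edge has only one endpoint. It may be used in a factor, and it belongs to $\delta(S)$ when its endpoint is in $S$. We identify sets of edges with their indicator functions.

The finite subsets of components of a Borel graph have a Borel $\omega$-coloring in which sets of the same color are disjoint \cite[Lemma 7.3]{KM}. Hence maximal disjoint families and maximal laminar families of finite sets can be chosen in a Borel way. (A family is \emph{laminar} if any two members are nested or disjoint.) Given a base vertex, K\H{o}nig's lemma lets us choose a factor of its component in a Borel way, if one exists. We may therefore discard \emph{smooth} sets of components, meaning those in which we can select a nonempty finite set in a Borel way. In particular we discard finite components.

Each auxiliary graph $G'$ has a countable-to-one Borel map to $G$ that sends components into components. So $G'$ is hyperfinite if $G$ is, and in the measure case we assume this, after discarding an invariant null set. If $G'$ almost admits a Borel factor, then it has one over a comeager or conull $G$-invariant set. To see this, take partial Borel injections $\gamma_i$ such that the points $\gamma_i(v)$ list the vertices of $G'$ over the component of $v$. Transport the measure or topology along each $\gamma_i$; for the topology, first shrink the domain by a meager set to a $G_\delta$ set, and make its image clopen. This gives Borel factors on countably many $G'$-invariant sets, and hence on their union, which is as required. We use this without further comment.

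\begin{definition}
A function $f\colon E\to[0,1]$ is \emph{admissible} if $f(\delta(v))=1$ for every vertex $v$ and $f(\delta(S))\ge1$ for every odd $S$. An odd set is \emph{tight} if $f(\delta(S))=1$. An admissible $f$ is \emph{strict} if it is everywhere positive and only singletons are tight.
\end{definition}

A \emph{local matching} of a finite set $S$ is a set of edges meeting $S$ that contains exactly one edge at each vertex of $S$. We need three classical facts.

\begin{enumerate}
\item[(E)] If $f$ is admissible, its restriction to the edges meeting a finite set $S$ is a convex combination of local matchings of $S$. This is Edmonds' matching polytope theorem \cite{Edm} for $G[S]$, with each uncovered vertex choosing an edge of $\delta(S)$ in proportion to $f$. By compactness, $G$ has a perfect matching. If $T\subseteq S$ is tight, each of these local matchings has exactly one edge in $\delta(T)$.
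\item[(T)] If a finite matching $F$ does not extend to a perfect matching, there is a finite set $X'$, disjoint from $V(F)$, such that $G-(X'\cup V(F))$ has more than $|X'|$ odd components without half-edges. This is Tutte's theorem, in its version for covering a prescribed set of vertices \cite{LP}, together with compactness.
\item[(U)] Let $f\ge0$ satisfy the vertex equations, and let $\mathcal S$ be a disjoint family of odd sets with $f(\delta(S))=1$. Suppose $f(\delta(T))\ge1$ for all odd $T$ that lie inside a member of $\mathcal S$ or split no member. Then $f$ is admissible. This follows by induction on the number of members $S$ split by $T$. Indeed, $f(\delta(T))+1$ is at least both $f(\delta(T\cap S))+f(\delta(T\cup S))$ and $f(\delta(T\setminus S))+f(\delta(S\setminus T))$, and in one of these sums both sets are odd.
\end{enumerate}

\subsection{Ends}\label{sec:ends}

We begin by disposing of isolated ends. A \emph{trifurcation} is a finite connected set whose removal splits its component into pieces of which at least three are infinite. An \emph{outlet} is a finite connected set that is a trifurcation or meets a half-edge.

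\begin{definition}
An infinite component is \emph{leaky} if, whenever a finite set is removed from it, each infinite component of what remains has a half-edge or at least three ends. A graph is \emph{reduced} if each component either is leaky, or has one or two ends and no half-edges.
\end{definition}

In a leaky component, any infinite set $U$ with $\delta(U)$ finite contains infinitely many disjoint outlets. Contracting or uncontracting disjoint finite connected sets preserves being reduced. For a reduced graph, we reserve the words \emph{one-ended} and \emph{two-ended} for components that are not leaky.

\begin{lemma}\label{lem:trunc}
Let $G$ be a locally finite Borel graph without half-edges, and let $k\in\omega$. One can delete a Borel set of vertices from the components with at least three ends, turning edges to deleted vertices into half-edges, so that the infinite components left over from these are leaky, and so that a Borel $k$-factor of the new graph yields one of $G$.
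\end{lemma}

\begin{proof}
Let $\xi$ be an isolated end of such a component. There is a trifurcation $K$ such that the component $V_\xi$ of $G-K$ containing $\xi$ has one end. Choose $K$ of least color. If $K$ and $K'$ are disjoint trifurcations, the component of $G-K$ containing $K'$ has at least two ends, and vice versa. So one-ended components of $G-K$ are disjoint from those of $G-K'$. Hence our choice of $K$ is unique, and the sets $V_\xi$ of a given color are disjoint.

For $\xi\neq\xi'$ the set $V_\xi\cap V_{\xi'}$ is finite, and if it is nonempty then $V_{\xi'}$ contains an edge of the finite set $\delta(V_\xi)$. So removing from $V_\xi$ all the $V_{\xi'}$ of smaller color leaves a cofinite subset $U_\xi$. The sets $U_\xi$ are disjoint.

By compactness there is a finite $U'_\xi\subseteq U_\xi$, containing the endpoints in $U_\xi$ of the edges of $\delta(U_\xi)$, such that any choice of edges from $\delta(U_\xi)$ that can be completed to have degree $k$ on $U'_\xi$ can be completed to have degree $k$ on $U_\xi$. Delete each $U_\xi\setminus U_\xi'$. Given a Borel $k$-factor of the new graph, we can refill the sets $U_\xi$ in a Borel way, since each has a finite nonempty boundary.

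Finally, remove a finite set from the new graph, and consider an infinite component $D$ without half-edges. Then $D$ has finite boundary in $G$ and contains no isolated end of $G$. So it has infinitely many ends.
\end{proof}

The next lemma is the counting argument of Burton and Keane \cite{BK}.

\begin{lemma}\label{lem:BK}
A finite set $S$ meets at most $2|\delta(S)|$ members of any disjoint family of outlets.
\end{lemma}

\begin{proof}
We may work in one component. A member that meets $S$ and is not a trifurcation inside $S$ contains an edge, possibly a half-edge, of $\delta(S)$. There are at most $|\delta(S)|$ of these.

Suppose $n$ members are trifurcations inside $S$. Contract each of them, and each component of the complement of their union. Take a minimal subtree containing all the contracted infinite components. Each trifurcation has degree at least $3$ in this tree, so there are at least $n$ infinite components. Each of them contains the outer endpoint of an edge of $\delta(S)$. Thus $n\le|\delta(S)|$.
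\end{proof}

\begin{lemma}\label{lem:laminar}
Let $G$ be reduced and let $\LL$ be a Borel laminar family of finite connected sets with $|\delta(S)|$ bounded. Outside a smooth set, each component satisfies one of the following: every member of $\LL$ in it lies in a maximal member; or it is not leaky and is the union of a chain in $\LL$.
\end{lemma}

\begin{proof}
If a member lies in no maximal member, the members above it form a chain whose union $U$ is infinite and has finite boundary. In a leaky component, the sets in this chain would meet unboundedly many disjoint outlets, contrary to Lemma \ref{lem:BK}. In any other component there are at most two such unions, since they are disjoint and each contains an end. Unless $U$ is the whole component, their boundaries select a nonempty finite set.
\end{proof}

\subsection{Perfect matchings}\label{sec:match}

Here is the case $k=1$ of Theorem \ref{th:round}.

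\begin{lemma}\label{lem:main}
Let $G$ be a Borel graph without half-edges that has a Borel admissible $f\colon E\to\{0,\frac1m,\dots,1\}$ with $m$ odd. Then $G$ almost admits a Borel perfect matching.
\end{lemma}

We deduce it from two special cases, which are proved in the next two subsections.

\begin{lemma}\label{lem:strict}
Let $G$ be a reduced Borel graph with a Borel strict $f\colon E\to\{\frac1m,\dots,1\}$, where $m$ may be even. Suppose that every component has an odd cycle or a half-edge, and that some Borel set $J\subseteq E$ has odd degree at every vertex. Then $G$ almost admits a Borel perfect matching.
\end{lemma}

\begin{lemma}\label{lem:nested}
Lemma \ref{lem:main} holds if there is a Borel laminar family $\LL$ of tight sets such that every component is the union of a chain in $\LL$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Delete the edges where $f=0$, apply Lemma \ref{lem:trunc}, and discard finite components. The graph is now reduced and $f$ is still admissible. A tight set has at most $m$ boundary edges. It is also connected, since one of its components is odd and uses up all the boundary weight.

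Let $\LL$ be a maximal Borel laminar family of tight sets. It contains all singletons. By Lemmas \ref{lem:laminar} and \ref{lem:nested}, we may assume that the maximal members of $\LL$ partition the vertices. Contract them. The resulting graph is reduced, and $f$ is strict on it by the maximality of $\LL$.

On its bipartite components without half-edges, merge parallel edges and apply \cite[Lemma 2.3]{BCW}. That lemma says that a bipartite Borel graph with a Borel $\{0,\frac1m,\dots,1\}$-valued fractional perfect matching, $m$ odd, almost admits a Borel perfect matching. On the other components apply Lemma \ref{lem:strict} with $J=\{e: mf(e)\text{ is odd}\}$. Finally, extend the matching into each contracted set using (E).
\end{proof}

\subsection{The strict case}\label{sec:strict}

In this subsection we prove Lemma \ref{lem:strict}. Note that all degrees are at most $m$. We start by showing that a set which nearly violates Tutte's condition can meet only a few odd cycles or outlets.

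\begin{claim}\label{cl:count}
Let $X$ be finite, let $C_1,\dots,C_q$ be odd components of $G-X$ without half-edges, and let $H=X\cup\bigcup_i C_i$. In any disjoint family of finite connected sets, at most $4m^2(|X|-q)$ members contain an odd cycle and meet $X$, and at most $4m^2(|X|-q)$ members are outlets meeting $H$.
\end{claim}

\begin{proof}
Summing the vertex equations over $X$ gives
\[
|X|-q=\sum_i\bigl(f(\delta(C_i))-1\bigr)+\sum_{v\in X}f\Bigl(\delta(v)\setminus\bigcup_i\delta(C_i)\Bigr).
\]
If $|C_i|>1$, strictness gives $f(\delta(C_i))-1\ge\frac1m$, so
\[
|\delta(C_i)|\le mf(\delta(C_i))\le 2m^2\bigl(f(\delta(C_i))-1\bigr).
\]
Let $\Delta$ be the set of edges that meet $X$ and do not join $X$ to a singleton $C_i$. It follows that $|\Delta|\le2m^2(|X|-q)$.

A connected set that meets $X$ but no edge of $\Delta$ alternates between $X$ and singleton components, so it has no odd cycle. This gives the first bound. The second follows from Lemma \ref{lem:BK}, as $\delta(H)\subseteq\Delta$.
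\end{proof}

\begin{claim}\label{cl:two}
The two-ended components have a Borel perfect matching.
\end{claim}

\begin{proof}
Call a finite connected set a \emph{wall} if it contains an odd cycle and its removal leaves exactly two components, both infinite. Let $b$ be the least size of a wall in the component, and take a maximal Borel disjoint family of walls of size $b$. Outside a smooth set they are arranged like $\mathbb Z$, up to reversal. Choose a Borel subfamily of \emph{main} walls, still arranged like $\mathbb Z$, with at least $16m^2b$ walls of the family between any two.

If $M$ is a perfect matching, then $M\triangle J$ has even degrees. So it meets all finite cuts separating the two ends with the same parity, which we call the parity of $M$. In each component prefer even parity if it occurs, and odd parity otherwise. For each main wall $W$ choose a perfect matching $M_W$ of the preferred parity, and keep its edges that meet $W$.

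Let $A$ be the finite set between consecutive main walls $W$ and $W'$. Let $A'\subseteq A$ consist of the vertices not yet covered. Since $M_W$ and $M_{W'}$ have the same parity,
\[
|A'|\equiv|A|+|J\cap\delta(A)|\equiv0\pmod 2.
\]
It remains to show that $G[A']$ has a perfect matching. If not, there is $X'\subseteq A'$ such that $G[A']-X'$ has $q\ge|X'|+2$ odd components. Put $X=X'\cup(A\setminus A')\cup W\cup W'$, so that $|X|-q<4b$. By Claim \ref{cl:count}, some wall $Z$ between $W$ and $W'$ misses $X$.

At most one of the odd components meets $Z$. The matching $M_W$ joins those on the $W$-side of $Z$ to distinct vertices of $X'$ on that side, and $M_{W'}$ does the same on the other side. So $q\le|X'|+1$, a contradiction.
\end{proof}

From now on every component is one-ended or leaky.

\begin{proof}[Proof of Lemma \ref{lem:strict} for category]
In a leaky component, \emph{wall} will now mean an outlet. In a one-ended component it will mean a finite connected set containing an odd cycle. Outside a smooth set, a maximal disjoint family of odd cycles is infinite in each one-ended component. So in both cases, every infinite component of the complement of a finite set contains a wall.

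Call a finite connected set $K$ \emph{full} if its removal leaves no finite component. In each remaining component $D$, choose a wall that contains all the neighbors of $K$ in $D$ and whose removal from $D$ leaves no finite component. The union $Z$ of these walls is a \emph{ring} around $K$. The set $K\cup Z$ is full, so this can be repeated. For each vertex $v$ and each $n$, let $B^n_v$ consist of a full set containing $v$ and its neighbors, together with $2^{n+4}m^2$ successive rings. We choose these in a Borel way.

There are Borel sets $A_n$ of vertices such that
\begin{enumerate}
\item[(i)] the sets $B_v^n$ for $v\in A_n$ are disjoint;
\item[(ii)] if $j\le n$ and $u\in A_j$, then $B^j_u$ contains at most one point of $A_n$;
\item[(iii)] $\bigcup_nA_n$ contains a comeager invariant Borel set.
\end{enumerate}
Indeed, given $A_0,\dots,A_{n-1}$, associate to $v$ the union of $B^n_v$ with the earlier sets $B^j_u$, $u\in A_j$, that contain $v$. Color the vertices so that these finite sets are disjoint within each color. Any color class then satisfies (i) and (ii). For (iii), take Borel maps $\gamma_i$ listing the component of each vertex, and enumerate the pairs $(i,O)$ with $O$ a nonempty basic open set. For the $n$th pair, let $A_n$ be a class whose preimage under $\gamma_i$ is nonmeager in $O$.

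We build Borel matchings $\emptyset=F_0\subseteq F_1\subseteq\cdots$, each of which extends to a (not necessarily Borel) perfect matching. Given $F_n$, choose for each $v\in A_n$ an edge $e^n_v$ at $v$ such that $F_n\cup\{e^n_v\}$ extends. Add all these edges to obtain $F_{n+1}$, which is a matching by (i). By (iii), it is enough to show that $F_{n+1}$ extends.

Suppose it does not, and let $F\subseteq F_{n+1}$ be a minimal finite subset that does not extend. Then $F$ lies in one component and contains $e^n_v$ for at least two points $v\in A_n$. Take $X'$ from (T), put $X=X'\cup V(F)$, and let $C_1,\dots,C_q$ be all the odd components of $G-X$ without half-edges. Then $q>|X'|$, so $|X|-q<2|F|$.

Call a ring \emph{dirty} if it meets $X$ in the one-ended case, or $H=X\cup\bigcup_iC_i$ in the leaky case. For fixed $j$, the rings belonging to the points of $A_j$ are disjoint, so by Claim \ref{cl:count} fewer than $8m^2|F|$ of them are dirty. Hence fewer than $2^{-j-1}|F|$ points of $A_j$ have only dirty rings. Summing over $j$, we find an edge $e^j_u\in F$ such that some ring $Z$ of $B^j_u$ is not dirty.

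Let $K$ be the full set surrounded by $Z$, and let $O$ be the set of vertices outside $K\cup Z$. No edge joins $K$ to $O$. So $F$ splits into a part $F_K$ inside $K$ and a part $F_O$ inside $O$. The first contains $e^j_u$, and the second is nonempty by (ii). By minimality there are perfect matchings $M\supseteq F_K$ and $N\supseteq F_O$. Let $q_K$ and $q_O$ count the $C_i$ inside $K$ and inside $O$. Every $C_i$ is left by an edge of $M$ and by an edge of $N$, so
\[
q_K\le|X'\cap K|\qquad\text{and}\qquad q_O\le|X'\cap O|.
\]
In the leaky case $q=q_K+q_O\le|X'|$, a contradiction.

In the one-ended case $Z$ is connected, so it lies in a single component $C$ of $G-X$. As $q>|X'|$, the component $C$ is odd and both inequalities are equalities. The first equality shows that $|K\setminus C|$ is even. So $C\cup K$ is odd, and all its boundary edges lead to $X\cap O$. Thus $N$ joins it to one more vertex of $X'\cap O$, contradicting the second equality.
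\end{proof}

For the measure case we need the odd set inequalities to be local. Call a finite connected set \emph{basic} if its component is leaky, or if its component is one-ended and stays connected when the set is removed.

\begin{claim}\label{cl:basic}
For every odd $S$ there is a basic odd $S'$ with $\delta(S')\subseteq\delta(S)$. For each $L$, every edge lies in $\delta(S)$ for only finitely many basic $S$ with $|\delta(S)|\le L$.
\end{claim}

\begin{proof}
Pass to an odd component of $S$. In the one-ended case, then pass to an odd component of its complement if there is one, and otherwise add all the finite components of the complement. This proves the first statement.

Suppose distinct basic sets $S_n$ have $e\in\delta(S_n)$ and $|\delta(S_n)|\le L$. We may assume they converge pointwise to a set $U$, and then $e\in\delta(U)$ and $|\delta(U)|\le L$. For large $n$, the sets $S_n$ and $U$ agree on the endpoints of $\delta(U)$. Since $S_n$ is connected, $S_n\subseteq U$, and so $U$ is infinite. In the one-ended case the complement of $U$ is then finite and nonempty, and it is a union of components of the complement of $S_n$, which is impossible. In the leaky case the $S_n$ meet unboundedly many disjoint outlets, contrary to Lemma \ref{lem:BK}.
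\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:strict} for measure]
We may work with a probability measure $\mu$ on $E$ for which saturations of null sets are null. Let $P\subseteq L^2(E,\mu)$ be the set of functions that are admissible on almost every component. It is nonempty, closed, bounded and convex. By a theorem of Edelstein \cite{Ede}, a nonempty closed bounded subset of a Hilbert space has a farthest point from some point of the space. So there are $c\in L^2$ and $y\in P$ with $\|z-c\|\le\|y-c\|$ for all $z\in P$. Equivalently,
\begin{equation}\label{eq:far}
\|z-y\|^2\le2\langle z-y,c-y\rangle\qquad\text{for all }z\in P.
\end{equation}
In particular $y$ is an extreme point of $P$. We will show that it is $\{0,1\}$-valued. The idea is to approximate a random perfect matching with mean $y$ by a random element of $P$.

Fix finite Borel equivalence relations $R_0\subseteq R_1\subseteq\cdots$ on $E$ whose union is the relation of lying in the same component. By (E) and compactness, the perfect matchings of almost every component carry a probability measure $\nu$ with mean $y$. We can choose $\nu$ measurably and depending only on the component, as follows. The possible measures form a compact set, so there is a Borel choice $\nu^n_e$ that depends only on the $R_n$-class of $e$. Apply Mazur's lemma to the probabilities of finite patterns and diagonalize. This gives convex combinations of tails of $(\nu^n_e)_n$ that converge for almost every $e$. The limit is constant on components.

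For each vertex $v$, choose a finitely supported $w_v\colon E\to[-1,1]$ whose sum is $1$ at $v$ and $0$ at every other vertex. To get one, alternate $\pm1$ along a path from $v$ that either ends with a half-edge or stops on reaching an odd cycle, and in the second case alternate $\pm\frac12$ around the cycle. Fix a Borel coloring $\chi\colon V\to\omega$ such that the $w_v$ of each color have disjoint supports.

For perfect matchings $M$ and $N$, call a component of $M\triangle N$ \emph{recurrent} if it is a bi-infinite path on which its least color occurs infinitely often in both directions.

\begin{claim}\label{cl:rec}
In almost every component of $G$, if $M$ and $N$ are independent with law $\nu$, then almost surely every component of $M\triangle N$ is recurrent.
\end{claim}

\begin{proof}
In each component $Q$ that is not recurrent we can choose a \emph{root} edge, in a Borel way depending only on $Q$. Let $p(e,e')$ be the probability that $e'$ lies on a component with root $e$. Then $\sum_ep(e,e')\le1$.

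Let $A\subseteq E$ be Borel. On each component with its root in $A$, put alternating signs $\pm1$, with $+1$ on the root, and put $0$ on all other edges. Let $z_A$ be the expectation of this function. Adding or subtracting the signs from $M+N$ gives a sum of two perfect matchings, so $y\pm\frac12z_A\in P$. Since $y$ is extreme, $z_A=0$ almost everywhere. But for $e\in A$,
\[
z_A(e)\ge p(e,e)-\sum_{e'\in A\setminus\{e\}}p(e',e).
\]
Let $A$ range over a countable algebra that separates points. For each $e$ the sum can be made arbitrarily small, so $p(e,e)=0$ almost everywhere.
\end{proof}

Fix $\eps\in(0,1)$ and an integer $L\ge2m/\eps$, and put $\eta=\eps/(4m^2L)$. Given $M$ and $N$, join edges by \emph{links} of two kinds:
\begin{itemize}
\item two edges of $M\triangle N$ that meet at $v$ have a link of length $\eta2^{-\chi(v)}$;
\item two edges in the boundary of the same basic set $S$ with $|\delta(S)|\le L$ have a link of length $\eta$.
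\end{itemize}
Let $\rho_{M,N}$ be the resulting path distance on edges. Almost surely all balls of radius $1$ are finite. Indeed, a path of length at most $1$ uses at most $1/\eta$ links of the second kind. Each edge has finitely many such links by Claim \ref{cl:basic}. By Claim \ref{cl:rec}, links of the first kind lead from an edge to only finitely many others within distance $1$.

Now fix $n$. For each $R_n$-class $K$, choose a perfect matching $M_K$ of its component as a Borel function of $K$ and of a uniform random $t\in[0,1]$, so that $M_K$ has law $\nu$. For a perfect matching $N$ of that component, put
\[
\phi_{K,N}(e)=\min\{1,\rho_{M_K,N}(e,E\setminus K)\},\qquad
u_N=N+\sum_K\phi_{K,N}\cdot(M_K-N).
\]
Each $\phi_{K,N}$ vanishes outside $K$, so $u_N$ takes values in $[0,1]$. At most $m$ classes contain an edge at $v$, so the links of the first kind give
\begin{equation}\label{eq:deg}
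|u_N(\delta(v))-1|\le m\eta2^{-\chi(v)}.
\end{equation}
If $S$ is basic and odd with $|\delta(S)|\le L$, the links of the second kind give
\begin{equation}\label{eq:cut}
u_N(\delta(S))\ge1-L\eta.
\end{equation}
To see this, note that if $\delta(S)$ lies in one class $K$, then $\phi_{K,N}$ varies by at most $\eta$ on $\delta(S)$. Otherwise every $\phi_{K,N}$ is at most $\eta$ there. Either way, $u_N$ is within $\eta$ of a convex combination of perfect matchings on each edge of $\delta(S)$.

Let $u=\int u_N\,d\nu(N)$, which also satisfies \eqref{eq:deg} and \eqref{eq:cut}. Define
\[
u'=u-\sum_v\bigl(u(\delta(v))-1\bigr)w_v,\qquad z=\eps f+(1-\eps)u'.
\]
Then $u'$ and $z$ satisfy the vertex equations, and $|u'-u|\le2m\eta$. Hence $z\ge\eps/(2m)$ everywhere, which gives $z(\delta(S))\ge1$ when $|\delta(S)|>L$. If $S$ is a basic odd set with $|S|>1$ and $|\delta(S)|\le L$, then strictness gives
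\[
z(\delta(S))\ge\eps\Bigl(1+\frac1m\Bigr)+(1-\eps)(1-3mL\eta)\ge1.
\]
By Claim \ref{cl:basic}, $z\in P$ for every $t$. Also $|z-u|\le2\eps$.

Let $g(e)=M_K(e)$, where $K$ is the class of $e$, and let $\EE$ denote expectation over $t$. Then $\EE g=y$ and $\EE\|g-y\|^2=\int y(1-y)\,d\mu$. Since balls of radius $1$ are finite,
\[
\EE|u(e)-g(e)|\le\EE\int(1-\phi_{K,N}(e))\,d\nu(N)\longrightarrow0\quad\text{as }n\to\infty
\]
for almost every $e$. So for large $n$ we have $\EE\|z-g\|\le3\eps$. Taking expectations in \eqref{eq:far} now gives $\EE\|z-y\|^2\le6\eps\|c-y\|$. As $\|z-g\|\le1$,
\[
\int y(1-y)\,d\mu\le2\EE\|g-z\|^2+2\EE\|z-y\|^2\le6\eps+12\eps\|c-y\|.
\]
Since $\eps$ was arbitrary, $y$ is a perfect matching on almost every component.
\end{proof}

\subsection{Nested tight sets}\label{sec:nested}

In this subsection we prove Lemma \ref{lem:nested}. Call $f$ \emph{rigid} if there is no nonzero finitely supported $z$ such that both $f+z$ and $f-z$ are admissible. The category half of the first claim adapts the argument of \cite[Claim 2.4]{BCW}.

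\begin{claim}\label{cl:rigid}
We may assume that $f$ is rigid.
\end{claim}

\begin{proof}
Call $S\in\LL$ \emph{flexible} if there is such a $z$ supported on edges inside $S$. By (U), this depends only on the values of $f$ on edges meeting $S$. In that case use (E) to write $f+z$ and $f-z$ as means of distributions on local matchings of $S$, and let $p$ be the average of the two distributions. For each $e\in\delta(S)$, draw $mf(e)$ independent samples from $p$ conditioned on containing $e$. Replace $f$ inside $S$ by the average of these $m$ samples.

The new function is $\frac1m\mathbb Z$-valued and has mean $f$. It is not deterministic, because the two distributions differ but give each $e\in\delta(S)$ the same probability. By (U) it is admissible, even if we resample in many disjoint sets at once, and all members of $\LL$ remain tight. We fix $p$ as a Borel function of $S$ and the values of $f$ on edges meeting $S$.

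Color $\LL$ so that sets of the same color are disjoint, and list the colors so that each occurs infinitely often. At stage $n$, resample in all flexible sets of the $n$th color, using a parameter $\sigma(n)$ to select the outcomes.

For measure, let the $\sigma(n)$ be independent and uniform in $[0,1]$. The value at each edge is a martingale with finitely many possible values, so it stabilizes almost surely. Almost surely no $S$ is flexible in the limit, as otherwise the values in $S$ would change infinitely often.

For category, let $\sigma\in\omega^\omega$, where $\sigma(n)$ indexes the finitely many possible outcomes, with repetition. Given an edge $e$ and a finite string, extend the string so as to minimize the current value at $e$. No further extension can change that value, since a step that can increase it can also decrease it. So for generic $\sigma$ and each $S\in\LL$, some initial segment fixes the values on all edges meeting $S$, whatever follows. Then $S$ is not flexible.

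By Fubini or Kuratowski--Ulam, a single $\sigma$ works on a conull or comeager invariant set. Every finite subset of a component lies in a member of $\LL$, so the limit is rigid.
\end{proof}

Delete the edges where $f=0$ and discard finite components. If a set in $\LL$ meets one of the remaining components, the intersection is tight. So these components are still unions of chains of tight sets. Replace $\LL$ by a maximal Borel laminar family of tight sets containing those intersections. In each component it forms a tree under inclusion, whose leaves are the singletons and in which each member has a parent. For $S\in\LL$ that is not a singleton, let $H_S$ be obtained from $G[S]$ by contracting the children of $S$. Call the edges of $\delta(S)$ \emph{outer} edges.

\begin{claim}\label{cl:torso}
Either $H_S$ is a path on three vertices and exactly its two end vertices have outer edges, or $H_S$ is an odd cycle and all its vertices have outer edges.
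\end{claim}

\begin{proof}
The graph $H_S$ is connected and has an odd number $n\ge3$ of vertices. By maximality of $\LL$, no union of more than one but fewer than $n$ children is tight.

Suppose a nonzero function $z$ on the edges of $H_S$ sums to zero at each vertex. After scaling $z$ down, $f\pm z$ are admissible on the graph in which the children of $S$ are contracted, by (U). For each child $T$, take a distribution on local matchings of $T$ with mean $f$, and let $f_e$ be its mean conditioned on $e\in\delta(T)$. Define $f\pm z$ inside $T$ to be $\sum_{e\in\delta(T)}(f\pm z)(e)f_e$. By (U) again, this contradicts rigidity. So the columns of the incidence matrix of $H_S$ are independent. Thus $H_S$ has at most $n$ edges, no parallel edges, and no even cycle.

The edges of $H_S$ have total weight $(n-1)/2$. Suppose $a$ is a leaf with neighbor $b$. Removing $a$ and $b$ removes weight at most $1$. So the union of the other children is tight, and $b$ has no outer edge. Hence $n=3$ and $H_S$ is a path. Its two edges have weight less than $1$, so both end vertices have outer edges.

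If there is no leaf, $H_S$ is an odd cycle. Suppose some vertex has no outer edge. Then it forms a tight set with its two neighbors, and no edge of positive weight joins those neighbors. The first fact forces $n=3$, and the second rules this out.
\end{proof}

Call $|\delta(S)|$ the \emph{degree} of $S$. It lies between $2$ and $m$. By Claim \ref{cl:torso}, no child has larger degree than its parent, and a parent of degree at least $4$ has at most one child of equal degree. Let $D$ be the largest degree in a given component.

If $D\ge4$, the members of degree $D$ form a chain with a least element, so these components are smooth. If $D=2$, the component is a bi-infinite path whose weights alternate between two numbers with sum $1$. As $m$ is odd, the edges of weight greater than $\frac12$ form a perfect matching.

So assume $D=3$. A member of degree $2$ induces a path with an odd number of vertices. A member $S$ of degree $3$ is of one of three kinds:
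\begin{itemize}
\item a singleton;
\item a \emph{triangle}, with three children of degree $3$, each having one outer edge;
\item a single child of degree $3$, one of whose boundary edges is prolonged by a path with an even number of vertices.
\end{itemize}
In the third case we identify the two edges at the ends of the path. A perfect matching uses both or neither, and either choice extends along the path. The singletons of degree $3$ and the triangles then form a tree, whose members we call \emph{nodes}. Outside a smooth set this tree is infinite, so every node has a parent.

Write $1,2,3$ for the nonzero elements of the Klein four-group $\Gamma$, and call them \emph{colors}. Color the three boundary edges of each node differently, so that each side of a triangle has the color of the opposite outer edge. In each component this coloring is unique up to a permutation of the colors. For a triangle $u$, let $u_j$ be the child at the outer edge of color $j$. We say that $u_j$ has \emph{label} $j$.

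We describe matchings by giving each node a \emph{state} $s(u)\in\Gamma$. State $j\ne0$ means that only the boundary edge of color $j$ is used, and state $0$ means that all three are used. One checks directly that the states define a perfect matching if leaves have nonzero states and each triangle $u$ has a bit $\beta(u)\in\{0,1\}$ with
\[
s(u_j)=s(u)+\beta(u)\,j\qquad(j=1,2,3).
\]
In particular each constant nonzero state gives a perfect matching.

Any two upward rays in the tree merge. Suppose some label occurs only finitely often on them. Then one color is distinguished, as the only label that occurs finitely often or the only one that occurs infinitely often. We use it as a constant state. So assume that every label occurs infinitely often on every upward ray.

For a color $a$, let $h_a(u)$ be the number of steps in which $u,u_a,(u_a)_a,\dots$ reaches a leaf. \emph{Rule $a$} determines the states of the children of $u$ from $s(u)$ by setting
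\[
\beta(u)=1\iff s(u)=0,\ \text{ or }\ s(u)=a\text{ and }h_a(u)\text{ is even}.
\]
This rule never gives a leaf the state $0$, and it passes on the two nonzero states other than $a$ unchanged. An \emph{$a$-turn} is a descending path of nodes $p,u,u_a,(u_a)_j$ with $j\ne a$. Every upward ray contains infinitely many $a$-turns.

\begin{claim}\label{cl:turn}
If the first three nodes of an $a$-turn use rule $a$, the state of the last node is neither $0$ nor $a$.
\end{claim}

\begin{proof}
This is clear unless $s(u)\in\{0,a\}$. If $s(u)=0$, then $u=p_a$ and $h_a(p)$ is even, so $h_a(u)$ is odd. Whenever $h_a(u)$ is odd, $u_a$ gets state $a$ and $h_a(u_a)$ is even, so the last node gets state $a+j$. If $h_a(u)$ is even, then $s(u)=a$, so $u_a$ gets state $0$ and the last node gets state $j$.
\end{proof}

We assign rules to the triangles in order of their size as sets of vertices. Call a node \emph{settled} if the rules assigned so far determine its state regardless of the state of some ancestor. Once all nodes of a component are settled, we have a perfect matching of it.

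Suppose rules have been assigned to the triangles of size at most $n$. Choose $n<n'<n''$ and $c\in\{2,3\}$. Name the colors in a Borel way on each maximal node of size at most $n''$, and hence on its descendants. Use rule $1$ for sizes in $(n,n']$ and rule $c$ for sizes in $(n',n'']$.

Fix a node $v$. If $n'$ is large, and $n''$ is large in terms of $n'$, then the ray above $v$ has turns of all three colors in both ranges. By Claim \ref{cl:turn}, the lower range sends state $1$ to some $b\in\{2,3\}$ along this ray, and it sends $b$ to $b$. If $c$ is the remaining color, the upper range sends every state into $\{1,b\}$. So one of the two choices of $c$ settles $v$.

Take Borel maps $\gamma_i$ listing the nodes in the component of each vertex $x$. Given $i$, we can choose $n'$, $n''$ and $c$ to settle $\gamma_i(x)$ for at least a third, in measure, of those $x$ for which it is unsettled. Alternatively, we can settle it for a nonmeager set of $x$ in a given nonempty open set. Repeat this for each $i$ infinitely often, or for each $i$ and each basic open set. All nodes are then settled on a conull or comeager invariant set. This proves Lemma \ref{lem:nested}, and with it Lemma \ref{lem:main}.\qed

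\subsection{\texorpdfstring{$k$}{k}-factors}\label{sec:k}

We pass from factors to matchings with Tutte's gadget \cite{Tut}, padded to keep denominators odd. Here $G$ may have half-edges and loops. A loop counts twice at its vertex and lies in no $\delta(S)$.

Let $f\colon E\to[0,1]$ have sum $k(v)$ at each vertex $v$. Replace $v$ by a complete bipartite graph between a set of \emph{ports} and a set $I_v$. There is one port for each end of an edge at $v$, and up to three dummy ports. These are chosen so that
\[
r_v=|I_v|=\#\{\text{ports of }v\}-k(v)
\]
is odd and at least $3$. Each edge $e$ of $G$ is attached to its ports and keeps the weight $f(e)$. An edge from a port of $e$ to $I_v$ gets weight $(1-f(e))/r_v$, where we take $f(e)=0$ for a dummy port. Call the resulting graph $G^*$ and the weights $f^*$. The vertex equations hold for $f^*$, and a perfect matching of $G^*$ restricts to a $k$-factor of $G$.

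\begin{lemma}\label{lem:gadget}
If $f$ satisfies \eqref{eq:blossom}, then $f^*$ is admissible. Suppose instead that $G$ is $d$-regular with infinite components, where $d\ge4$ is even, that $k=2$ and $f=2/d$, and that no finite set has exactly two boundary edges. Then $f^*$ is admissible and strict.
\end{lemma}

\begin{proof}
Let $S$ be an odd set in $G^*$. Suppose first that $S$ contains $j$ of the $r$ vertices of some $I_v$, where $0<j<r$. Let $\alpha\in[0,r]$ be the sum of $1-f(e)$ over the ports of $v$ in $S$. The gadget at $v$ contributes
\begin{equation}\label{eq:split}
\frac\alpha r(r-j)+\Bigl(1-\frac\alpha r\Bigr)j\ge1
\end{equation}
to $f^*(\delta(S))$.

Otherwise let $A=\{v:I_v\subseteq S\}$. Call a port of $v$ \emph{moved} if $S$ separates it from $I_v$. If a dummy port is moved, or if an edge outside $\delta(A)$ has exactly one moved port, then all edges at that port lie in $\delta(S)$ and contribute $1$. In the remaining case, let $F$ consist of the edges of $\delta(A)$ with exactly one moved port. Then $k(A)+|F|\equiv|S|\pmod2$, and $f^*(\delta(S))$ is at least the left side of \eqref{eq:blossom} for $A$ and $F$. This proves the first statement.

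In the second setting, the remaining case has $|F|$ odd. Since $|\delta(A)|$ is even, it is at least $4$. As $0<f\le\frac12$, the left side of \eqref{eq:blossom} is at least $(1-\frac2d)+3\cdot\frac2d>1$. So $f^*$ is admissible, and a tight $S$ must fall under one of the earlier cases. Since $r\geq3$, equality in \eqref{eq:split} requires $(j,\alpha)=(1,0)$ or $(r-1,r)$. Thus in each of these cases $\delta(S)=\delta(x)$ for a single vertex $x$ of $G^*$. The finite set $S\triangle\{x\}$ then has empty boundary, so $S=\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:round}]
The numbers $r_v$ are odd and bounded, so the values of $f^*$ have a common odd denominator. Apply Lemmas \ref{lem:gadget} and \ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
By taking complements we may assume that $k$ is odd. We check \eqref{eq:blossom} for $f=k/d$. If $F$ is a nonempty proper subset of $\delta(S)$, one edge from $F$ and one from $\delta(S)\setminus F$ already contribute $1$. The case $F=\delta(S)$ does not arise, because $k|S|+|\delta(S)|$ is even. If $F$ is empty, then $S$ is odd and \eqref{eq:blossom} is our hypothesis. So Theorem \ref{th:round} applies.
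\end{proof}

\subsection{2-factors}\label{sec:2}

When $4\mid d$ the constant $2/d$ has even denominator, so Theorem \ref{th:round} does not apply to it. We use Lemma \ref{lem:strict} instead, after removing cuts of size two.

\begin{proof}[Proof of Theorem \ref{th:main}(a) and (b)]
It suffices to treat $k=2$. For then, if $d\ge6$, removing $2$-factors one at a time gives $k$-factors for all even $k\le d-4$, and the complement of a $2$-factor is a $(d-2)$-factor.

Apply Lemma \ref{lem:trunc}, so that $G$ is reduced. Every finite set has an even number of boundary edges. Joining these in pairs gives a finite $d$-regular multigraph, which by Petersen's theorem \cite{Pet} is a disjoint union of $d/2$ many $2$-factors. In particular $G$ has a $2$-factor by compactness, so we may discard smooth sets as usual.

Call a finite set $S$ a \emph{bead} if $|\delta(S)|=2$. Beads are connected. Join the two boundary edges of a bead $S$ into one edge, and fix a decomposition into $2$-factors $F^S_0,F^S_1,\dots$ with the joined edge in $F^S_0$. Thus $S$ can be filled in both in \emph{state} $1$, where both boundary edges are used, and in \emph{state} $0$, where neither is. Let $\LL$ be a maximal Borel laminar family of beads. Lemma \ref{lem:laminar} leaves two cases.

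\emph{Case 1: every member of $\LL$ lies in a maximal member.} No two maximal members are adjacent, since their union would be a bead. Replace each of them, with its two boundary edges, by a single edge, which may be a loop or a half-edge. The new graph $G'$ is $d$-regular and reduced, and its $2$-factors extend to $G$. It has no beads: a bead of $G'$, together with the maximal members lying on edges inside it, could be added to $\LL$.

On the bipartite components of $G'$ without half-edges, apply \cite[Theorem 1.1]{BCW}. To meet its assumption that graphs are simple, first insert into each edge a bead consisting of $K_{d,d}$ minus an edge. This keeps the graph regular and bipartite.

On the other components form $(G')^*$ with $f=2/d$. This graph is reduced, and $f^*$ is strict by Lemma \ref{lem:gadget}. Each component has an odd cycle or a half-edge, since an edge of $G'$ corresponds to a path of length $3$ between the sets $I_v$. Each gadget is connected and has an even number of vertices, so it has a spanning subgraph with all degrees odd. These subgraphs give the set $J$, and Lemma \ref{lem:strict} applies.

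\emph{Case 2: the component is the union of a chain in $\LL$.} We assign states to the members of $\LL$. A member $S$ in state $1$ will use $F^S_0$, and one in state $0$ will use some $F_i^S$ with $i\ne0$. This decides the edges of $S$ that are not inside its children. It also decides the states of the children, since the two boundary edges of a child lie in the same factor. Any assignment of states consistent with this gives a $2$-factor.

Say that a child $T$ of $S$ \emph{follows} $S$ if $\delta(T)\subseteq F_0^S$. Suppose that on upward rays all but finitely many members follow their parents. Give state $0$ to each member such that it and all its ancestors follow their parents, and propagate downwards using $i=1$. This is consistent and Borel.

The supposition holds in two-ended components. There, for a large member $T$ with parent $S$, both $T$ and $S$ have one boundary edge pointing towards each end. The two edges pointing towards a given end are equal or bound a finite set, so they lie in the same factor. This finishes (b).

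Finally, suppose $d\ge6$ and every upward ray has infinitely many members that do not follow their parents. For $\sigma\in\{1,2\}^\omega$, let a member $S$ in state $0$ use $i=\sigma(|S|)$. If $T$ does not follow $S$, then at least one of the two values of $\sigma(|S|)$ gives $T$ state $0$ whatever the state of $S$. Sizes increase strictly along a ray. So for random or generic $\sigma$ this happens infinitely often on a given ray, and then all states in that component are determined. Fubini or Kuratowski--Ulam gives one $\sigma$ that works on a conull or comeager invariant set.
\end{proof}

\section{The proof of Theorem \ref{th:example}}

The last step above needed a third $2$-factor. We show that for $d=4$ there is no way around this.

Start with the forest on $\omega\times2^\omega$ in which the parent of $(n,i^\frown x)$ is $(n+1,x)$. Subdivide the edge between them once if $i=1$. Every node of the resulting forest has a parent, at most two children, and finitely many descendants.

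Replace each node by a triangle with one upper and two lower corners. Identify the upper corner with a lower corner of the parent's triangle, using different corners for different children. At each unused lower corner, attach a copy of $K_5$ with one edge subdivided, identifying the subdividing vertex with the corner. The result is a simple $4$-regular Borel graph $G$ with one-ended components. It is hyperfinite, as the finite subtrees below successive levels show.

Give $\{n\}\times2^\omega$ its usual topology and $2^{-n}$ times the coin-tossing measure. The vertex set of $G$ is a countable disjoint union of copies of clopen subsets of these spaces, with boundedly many copies for each $n$. It inherits a Polish topology and a finite measure. This measure is preserved by $G$, and we normalize it.

Consider any $2$-factor of a component. The part of $G$ hanging below a lower corner is finite and is attached by two edges, so the factor uses both or neither of them. Hence it uses both or neither of the triangle's two edges at that corner. Applying this at both lower corners, we see that each triangle is used entirely or not at all. Of two triangles that share a vertex, exactly one is used.

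Suppose there were a Borel $2$-factor on a comeager or conull invariant set. Let $A$ be the set of $x\in2^\omega$ such that the triangle of $(0,x)$ is used. If $x$ and $x'$ differ in exactly one bit, the distances from $(0,x)$ and $(0,x')$ to their first common ancestor differ by one. So, outside a meager or null set, flipping any one bit exchanges $A$ with its complement. But on some cylinder, $A$ or its complement is comeager, or has relative measure greater than $\frac12$. Flipping a bit not fixed by that cylinder gives a contradiction.\qed

\begin{thebibliography}{BCW24}

\bibitem[BSW85]{BSW}
B.~Bollob\'as, A.~Saito, and N.~C. Wormald, \emph{Regular factors of regular graphs}, J. Graph Theory \textbf{9} (1985), 97--103.

\bibitem[BCW24]{BCW}
M.~Bowen, C.~T. Conley, and F.~Weilacher, \emph{Measurable regular subgraphs}, arXiv:2408.09597 (2024).

\bibitem[BKS21]{BKS}
M.~Bowen, G.~Kun, and M.~Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988 (2021).

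\bibitem[BPZ22]{BPZ}
M.~Bowen, A.~Poulin, and J.~Zomback, \emph{One-ended spanning trees and definable combinatorics}, arXiv:2210.14300 (2022).

\bibitem[BK89]{BK}
R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem[CK13]{CK}
C.~T. Conley and A.~S. Kechris, \emph{Measurable chromatic and independence numbers for ergodic graphs and group actions}, Groups Geom. Dyn. \textbf{7} (2013), 127--180.

\bibitem[CM17]{CM}
C.~T. Conley and B.~D. Miller, \emph{Measurable perfect matchings for acyclic locally countable Borel graphs}, J. Symb. Log. \textbf{82} (2017), 258--271.

\bibitem[CL17]{CL}
E.~Cs\'oka and G.~Lippner, \emph{Invariant random perfect matchings in Cayley graphs}, Groups Geom. Dyn. \textbf{11} (2017), 211--243.

\bibitem[Ede66]{Ede}
M.~Edelstein, \emph{Farthest points of sets in uniformly convex Banach spaces}, Israel J. Math. \textbf{4} (1966), 171--176.

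\bibitem[Edm65]{Edm}
J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 125--130.

\bibitem[KL23]{KL}
A.~Kastner and C.~Lyons, \emph{Baire measurable matchings in non-amenable graphs}, arXiv:2310.20047 (2023).

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics, vol. 1852, Springer, 2004.

\bibitem[Kun21]{Kun}
G.~Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv:2106.02013 (2021).

\bibitem[Lov87]{Lov}
L.~Lov\'asz, \emph{Matching structure and the matching lattice}, J. Combin. Theory Ser. B \textbf{43} (1987), 187--222.

\bibitem[LP86]{LP}
L.~Lov\'asz and M.~D. Plummer, \emph{Matching theory}, North-Holland, 1986.

\bibitem[MU16]{MU}
A.~Marks and S.~Unger, \emph{Baire measurable paradoxical decompositions via matchings}, Adv. Math. \textbf{289} (2016), 397--410.

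\bibitem[Pet91]{Pet}
J.~Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math. \textbf{15} (1891), 193--220.

\bibitem[Tut54]{Tut}
W.~T. Tutte, \emph{A short proof of the factor theorem for finite graphs}, Canad. J. Math. \textbf{6} (1954), 347--352.

\end{thebibliography}

\end{document}
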